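# Flows with Eight Supersymmetries and Arbitrary ALE Moduli Spaces in M-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct holographic RG flows on M2-branes that preserve eight supersymmetries and whose moduli spaces need have no isometries. The eleven-dimensional fields are determined by a family of Kähler metrics on a complex surface, subject to one equation of Monge–Ampère type. We prove that this equation has a global solution for every smooth, compactly supported density of branes, however large, and also in the presence of point sources. The flows start from $AdS_4\times S^7/\Gamma$ and are regular away from the branes, up to orbifold points. It follows that every hyper-Kähler ALE four-manifold, of any ADE type and with any periods, is the probe moduli space of such a flow. This extends the Eguchi–Hanson flow of Gowdigere and Warner and answers a question that they raised.

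## 1. Introduction

On a maximally supersymmetric Coulomb branch, any distribution of branes has a supergravity dual, given by a harmonic function. Once a fermion mass breaks half of the supersymmetry the equations become non-linear, and it is no longer clear that a given distribution has a dual at all.

For M2-branes the first such flow was found by Gowdigere and Warner [1], as an analogue of the IIB flow of [2]. Its probe moduli space is the Eguchi–Hanson space, and the branes lie on the two-sphere. Those authors asked for flows with an arbitrary ALE moduli space, and for the continuation of the hyper-Kähler structure into the transverse eight-manifold.

The strongest subsequent result that we know is due to Gowdigere, Nemeschansky and Warner [3]; see [4] for its IIB counterpart. They assumed an $SU(2)\times U(1)$ isometry of the moduli space and reduced the problem to a non-linear equation in two variables. Apart from special solutions, this equation was treated in perturbation theory. Related equations for intersecting branes have also been studied perturbatively [5], and the difficulty of proving existence is stressed in [6]. The general supersymmetry conditions for Minkowski$_3$ vacua were given in [7], and families of Kähler metrics appear in other membrane flows [8].

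In this paper we remove the symmetry assumption and solve the resulting equation non-perturbatively. There are three results.

**I.** An explicit class of solutions with eight supersymmetries, which requires no isometry of the four-dimensional slice.

**II.** An existence theorem for asymptotically $AdS_4\times S^7/\Gamma$ flows in this class, for arbitrary smooth brane densities together with point sources.

**III.** For every hyper-Kähler ALE space $Y$, a flow whose probe moduli space is exactly $Y$, with the branes on some of its two-spheres.

Section 2 contains the local solutions and the verification of the supergravity equations. In section 3 we specialize to flows, probe them, and recover [1] and [3]. Section 4 is the existence proof, and section 5 applies it to obtain the brane distributions and the ALE moduli spaces. Section 6 contains some final remarks.

## 2. A family of solutions with eight supersymmetries

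### 2.1 The solution

We use the conventions of [9], with $\Gamma_{01\cdots9\sharp}=1$:

$$\mathcal D_M\epsilon\equiv\nabla_M\epsilon+\tfrac1{24}(3F\,\Gamma_M-\Gamma_MF)\epsilon=0,\qquad dF=0,\qquad d{*F}+\tfrac12F\wedge F=0. \tag{2.1}$$

Forms act on spinors by Clifford multiplication.

Let $X$ be a complex surface with complex structure $I$, holomorphic volume form $\Omega$ and real volume form $\nu\propto\Omega\wedge\bar\Omega$. On $X$ we set $d^c=I\,d$, so that $dd^c=2i\partial\bar\partial$. Let $J(\vec y)$ be Kähler forms on $X$ depending on $\vec y\in\mathbb R^3$, with metrics $g$, and suppose that

$$\nabla_y^2J+dd^cV^2=0,\qquad J\wedge J\equiv2V^2\nu . \tag{2.2}$$

Let $a(\vec y)$ be harmonic, and let $\Theta=d\psi+\dots$ be a circle connection over $\mathbb R^3$ with $d\Theta=*_3da$. Where $|a|<V$, put $a=V\cos\beta$ and $Z=V\sin^2\beta$. The solution is

$$ds_{11}^2=Z^{-2/3}dx_{1,2}^2+Z^{1/3}\Big[V^{-1}(g+\Theta^2)+V\,d\vec y^{\,2}\Big], \tag{2.3}$$

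$$F=d\big(Z^{-1}\cos\beta\big)\wedge dx^{012}+G-d\Lambda, \tag{2.4}$$

where

$$G=\partial_iJ\wedge*_3dy^i+d^cV^2\wedge d^3y,\qquad \Lambda=aV^{-2}J\wedge\Theta .$$

The Bianchi identity $dG=0$ is exactly (2.2).

Equation (2.2) is due to Fayyazuddin and Smith [10], and $a=0$ gives their wrapped M5-branes. Constant $a$ is a dyonic rotation as in [11]. The flows require non-constant $a$. A similar algebraic structure occurs in the "class II" $AdS_3$ solutions of massive IIA supergravity [12].

### 2.2 The supersymmetries

Write $c,s,t$ for $\cos\beta,\sin\beta,\cot\beta$. Take the frames

$$E^\mu=e^{A_0}dx^\mu,\qquad E^a=e^{A_1}e^a,\qquad E^7=e^{A_1}\Theta,\qquad E^i=e^{A_2}dy^i,$$

with $\mu=0,1,2$, $a=3,\dots,6$, $i=8,9,\sharp$, and

$$e^{-3A_0}=Vs^2,\qquad e^{3A_1}=s/V,\qquad e^{3A_2}=V^2s.$$

The $e^a$ are chosen so that $J=e^{34}+e^{56}$ and $\Omega$ is a constant multiple of $V^{-1}(e^3+ie^4)\wedge(e^5+ie^6)$. Define

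$$\gamma=\Gamma^{012},\qquad j=\tfrac12(\Gamma^{34}+\Gamma^{56}),\qquad k=\Gamma^7j.$$

We will show that the eight spinors

$$\epsilon=e^{A_0/2}e^{\beta k/2}\epsilon_0,\qquad \gamma\epsilon_0=\epsilon_0,\qquad\Gamma^{3456}\epsilon_0=-\epsilon_0, \tag{2.5}$$

with $\epsilon_0$ constant, are Killing. The rotated projector is of the "dielectric" type used in [3]. These spinors satisfy

$$\gamma\epsilon=(c-sk)\epsilon,\qquad k\gamma\epsilon=(s+ck)\epsilon,\qquad\Gamma^{89\sharp}\epsilon=\Gamma^7\gamma\epsilon,\qquad j\Gamma_a\epsilon=0. \tag{2.6}$$

Let $v=d\log V$ and $b=d\beta$, and split these into parts along $X$ and along $\vec y$. Since $a$ depends only on $\vec y$, we have $b_X=tv_X$ and $n\equiv V^{-1}da=cv_y-sb_y$. Write

$$e^{-A_2}\partial_iJ=v_iJ+e^{-2A_1}P_i .$$

The $P_i$ are primitive $(1,1)$-forms, so $P_i\epsilon=0$. Let $\hat J=E^{34}+E^{56}$, and let $\star$ be the Hodge dual on the $E^i$. Then $F=F_y+F_X+F_P$, where

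$$\begin{aligned}
F_y&=-w\wedge E^{012}+b_y\wedge\hat J\wedge E^7+\hat J\wedge\star u,\\
F_X&=-2cs^{-2}\,v_X\wedge E^{012}+2t\,v_X\wedge\hat J\wedge E^7+2s^{-1}Iv_X\wedge E^{89\sharp},\\
F_P&=s^{-1}P_i\wedge(\star E^i-c\,E^i\wedge E^7),
\end{aligned}\tag{2.7}$$

with $w=cv_y+(1+c^2)s^{-1}b_y$ and $u=sv_y+cb_y$.

Acting on $\epsilon$, the spin connection has three kinds of term.

* A block with warp factor $e^A$ contributes $\frac12\Gamma_M{}^N\partial_NA$ for $M$ in that block.
* The metric $g$ adds $-\frac12(Iv_X)_a\,j+\frac14\Gamma_av_y+\frac14P_i(e_a,Ie_b)\Gamma^b\Gamma^i$ to $\nabla_a$. Its remaining $su(2)$ part annihilates $\epsilon$.
* The fibration adds $\frac14\Gamma_7\,n\gamma$ to $\nabla_7$ and $-\frac14\Gamma_i{}^ln_l\gamma$ to $\nabla_i$.

A frame monomial of $F$ contributes $-\frac16\Gamma_MF$ to $\mathcal D_M$ if it contains $E^M$, and $\frac1{12}\Gamma_MF$ otherwise. The variation is linear in $(v_y,b_y)$, $v_X$ and $P_i$, so we treat these in turn.

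*Terms in $v_y,b_y$.* Drop the subscripts. As a Clifford element, $F_y=-w\gamma+2bk+2uk\gamma$. Define

$$\mathcal A=-4v-8tb+4(w\gamma+bk+uk\gamma),\qquad\mathcal N=n\gamma+uk\gamma-v-bk .$$

Then

$$\begin{aligned}
24\mathcal D_\mu\epsilon&=\Gamma_\mu\mathcal A\epsilon,& 24\mathcal D_7\epsilon&=\Gamma_7(6\mathcal N-\tfrac12\mathcal A)\epsilon,\\
24\mathcal D_a\epsilon&=-\tfrac12\Gamma_a\mathcal A\epsilon,& 24\mathcal D_i\epsilon&=\big[\mathcal A_i-\Gamma_i{}^l(6\mathcal N_l+\tfrac12\mathcal A_l)\big]\epsilon .
\end{aligned}$$

Substituting (2.6), the coefficients of $v$ and of $b$ vanish in both $\mathcal A_i\epsilon$ and $\mathcal N_i\epsilon$.

*Terms in $v_X$.* Again drop the subscript. In the Clifford algebra $v\wedge\hat J=vj+jv$ and $Iv=vj-jv$. The three terms of $F_X$ therefore act on $\epsilon$ as $vf_1$, $vf_2$, $vf_3$, where

$$f_1=-2t^2+2tk,\qquad f_2=2tk,\qquad f_3=2+2tk .$$

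We also have $12\,dA_m=\alpha_mv$, with $(\alpha_0,\alpha_1,\alpha_2)=(-4-8t^2,\,-4+4t^2,\,8+4t^2)$. The components $M=\mu,7,i$ are proportional to

$$\alpha_0-4f_1+2f_2+2f_3,\qquad\alpha_1+2f_1-4f_2+2f_3,\qquad\alpha_2+2f_1+2f_2-4f_3,$$

and all three vanish. For $M=a$ we use

$$F_X\Gamma_a\epsilon=-(v\Gamma_af_1+2jv\Gamma_aj)\epsilon,\qquad jv\Gamma_aj\,\epsilon=\big(v\Gamma_a-2v_a-2(Iv)_aj\big)\epsilon .$$

The $(Iv)_a$ term cancels the Kähler connection, leaving

$$24\mathcal D_a\epsilon=-3(\Gamma_av+v\Gamma_a-2v_a)(f_1+2)\epsilon=0 .$$

*Terms in $P_i$.* Only $M=a$ contributes. Since $(\Gamma^{89\sharp}-c\Gamma^7)\epsilon=-sj\epsilon$, we have

$$\tfrac18F_P\Gamma_a\epsilon=-\tfrac18P_i\Gamma_a\Gamma^ij\epsilon=-\tfrac14P_i(e_a,Ie_b)\Gamma^b\Gamma^i\epsilon,$$

which cancels the spin connection. Thus $\mathcal D_M\epsilon=0$.

### 2.3 The field equations

Put $\mathcal G=G-d\Lambda$. The Maxwell equation follows from two identities:

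$$*_8\mathcal G+c\,\mathcal G=Z\,d(V^{-2}J\wedge\Theta), \tag{2.8}$$

$$*\big[d(c/Z)\wedge dx^{012}\big]=\Lambda\wedge G-\tfrac12\Lambda\wedge d\Lambda-\nu\wedge\Theta\wedge d\Theta . \tag{2.9}$$

Using (2.7), both sides of (2.8) equal

$$s\big[-(2v_X+v_y)\wedge\hat J\wedge E^7+\hat J\wedge\star n+P_i\wedge E^i\wedge E^7\big],$$

and both sides of (2.9) equal

$$\big[aV^{-2}\partial_iV^2-(1+c^2)\partial_ia\big]\,\nu\wedge\Theta\wedge*_3dy^i-aV^{-2}d^cV^2\wedge J\wedge\Theta\wedge d^3y .$$

Since $d\mathcal G=0$, the derivative of $Z^{-1}\times$(2.8) gives the components of the Maxwell equation along $dx^{012}$. Since $G\wedge G=0$, the derivative of (2.9) is $-\frac12\mathcal G\wedge\mathcal G$, which gives the remaining components.

The integrability condition of (2.1) now reads $\mathcal E_{MN}\Gamma^N\epsilon=0$, where $\mathcal E_{MN}=0$ is the Einstein equation [9]. Each row of $\mathcal E$ is therefore a null vector. Poincaré invariance on the brane then forces $\mathcal E=0$. This establishes result I.

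## 3. The flows and their probes

### 3.1 The master equation

Take $a=1/r$, with $r=|\vec y|$. Then $r^{-1}d\vec y^{\,2}+r\Theta^2$ is the flat metric on $\mathbb R^4$, with radius $2\sqrt r$ and radial Laplacian $\nabla_4^2=r\partial_r^2+2\partial_r$. The one-form $\lambda=r\Theta$ is smooth on $\mathbb R^4$.

Let $X$ be hyper-Kähler, with Kähler form $\omega_X$ and $\omega_X^2=2\nu$. Set

$$J=\omega/r,\qquad\omega=\omega_X+dd^c\phi,\qquad\Delta=\omega^2/\omega_X^2,$$

where $\phi$ depends on $r$ and on the point of $X$. Equation (2.2) becomes $r\omega_{rr}+dd^c\Delta=0$, and this is solved if

$$\boxed{\ \Delta+r\,\phi_{rr}=1\ }\tag{3.1}$$

In local holomorphic coordinates for which $\nu$ is the volume form of $dd^c|z|^2$, we write $\omega=dd^cK$. Then (3.1) reads $\det K_{i\bar j}+rK_{rr}=1$.

Define $h=-\phi_{rr}=(\Delta-1)/r$. The condition $|a|<V$ is $h>0$, and $Z=h/\sqrt\Delta$. One finds $G=d(\omega\wedge\Theta-d^c\phi_r\wedge d\lambda)$, so the fields are

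$$\begin{aligned}
ds_{11}^2&=Z^{-2/3}dx_{1,2}^2+Z^{1/3}ds_8^2,\qquad ds_8^2=\Delta^{-1/2}(g_\omega-h\lambda^2)+\Delta^{1/2}ds^2_{\mathbb R^4},\\
A^{(3)}&=h^{-1}dx^{012}+h\Delta^{-1}\,\omega\wedge\lambda-d^c\phi_r\wedge d\lambda .
\end{aligned}\tag{3.2}$$

They are regular at $r=0$ wherever $\phi$ is smooth in $r$, with $\omega>0$ and $h>0$.

### 3.2 Brane probes

A parallel M2-brane has kinetic metric $ds_8^2$ and potential

$$Z^{-1}-h^{-1}=\frac r{1+\sqrt\Delta}. \tag{3.3}$$

Its moduli space is thus the regular part of the slice $r=0$. There $\Delta=1$, so its metric is the hyper-Kähler metric with Kähler form $\omega_0=\omega|_{r=0}$.

If instead $\Delta\to1+\mu$ as $r\to0$, then $h\sim\mu/r$. This is the behaviour of M2-branes smeared along $X$ with density $\mu$, and we will refer to $\mu$ as the brane density.

### 3.3 The known flows

Suppose that $K$ depends only on $|z|^2$ and $r$. Then the $|z|^2$-derivative of (3.1) is the master equation of [3], whose unknown is $\partial K/\partial|z|^2$.

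To recover [1], take

$$K=\min_{\xi>0}\Phi,\qquad\Phi=|z|^2\cosh\xi+r\,m(\xi)-\ell\xi,\qquad m(0)=0. \tag{3.4}$$

Then $K_{rr}=-m'^2/\Phi''$ and $\Delta-1=r\,m''\sinh^2\xi/\Phi''$. Equation (3.1) reduces to $m''\sinh^2\xi=m'^2$, so

$$m'=\rho^{-2}\sinh\xi,\qquad\rho^2=e^{-\xi}+\kappa\sinh\xi .$$

With $\xi=2\chi$, $\ell=L^3$, $|z|^2=\ell\sin^2\theta/\sinh\xi$ and $r=\ell\rho^2\cos^2\theta/\sinh\xi$, (3.2) is the metric of [1]. The constant $\kappa$ is called $\gamma$ there.

We denote the solution with $\kappa=0$ by $K_\ell$. It is smooth for $r>0$, increases with $r$, and obeys

$$K_\ell\le|z|^2,\qquad K_\ell(z,0)\le\ell\log|z|^2+C\quad(|z|\le1). \tag{3.5}$$

At $r=0$ it is the Eguchi–Hanson potential. In these coordinates, the sphere of branes in [1] is a point source.

## 4. Solving the master equation

### 4.1 The boundary-value problem

Let $X$ be any member of Kronheimer's family [13], asymptotic to $\mathbb C^2/\Gamma$. Orbifold members are allowed, including $\mathbb C^2/\Gamma$ itself, and $\Gamma$ may be trivial. Near orbifold points we work in uniformizing charts. Write $\nabla_X^2=\mathrm{tr}_{\omega_X}dd^c$. The linear theory of [14] gives a function $\varrho\ge1$, asymptotic to $|z|^2$, such that $\nabla_X^2\varrho=2$ and both $dd^c\varrho$ and $\varrho-|\partial\varrho|^2$ are bounded.

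The boundary datum is a function $\phi_0$, smooth outside a finite set $\mathcal P\subset X$, with the following properties.

(a) Off $\mathcal P$, the form $\omega_0=\omega_X+dd^c\phi_0$ is positive, and $\mu=\omega_0^2/\omega_X^2-1$ is non-negative with bounded support.

(b) Near $\mathcal P$, $\phi_0\to-\infty$ and $\phi_0\ge C\log\mathrm{dist}(\cdot,\mathcal P)$.

(c) At infinity, $\phi_0=-q/\varrho+o(1/\varrho)$ with $q>0$, and correspondingly for all derivatives.

Let $\Sigma=\mathcal P\cup\operatorname{supp}\mu$. Result II is the following statement.

> *Equation (3.1) has a solution that is smooth on $X\times[0,\infty)$ outside $\Sigma\times\{0\}$, has $\omega>0$ and $h>0$ there, and decreases to $\phi_0$ as $r\to0$. As $\sigma\to\infty$,*
> $$\sigma^2\phi(\sigma z,\sigma^2r)\to-\frac q{|z|^2+r}\tag{4.1}$$
> *smoothly on compact subsets of $\{z\ne0,\ r\ge0\}$. If $\mathcal P$ is empty, it is the only solution with $\omega>0$ that is continuous up to $r=0$, equals $\phi_0$ there, and vanishes at infinity.*

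We will use two elementary facts. First, $\sqrt{\det}$ is concave, so the condition $\Delta\ge1$ is preserved under convex combinations. It also implies $\nabla_X^2\phi_0\ge0$, and hence $\phi_0\le0$.

Second, for two potentials,

$$\Delta(\phi)-\Delta(\phi')=M^{i\bar j}(\phi-\phi')_{i\bar j},\qquad M=\mathrm{cof}\,\tfrac12(\omega+\omega'). \tag{4.2}$$

The maximum principle therefore compares solutions with subsolutions and supersolutions, and it gives the uniqueness statement. A supersolution need not have $\omega'>0$, since this holds automatically where it touches a solution from above.

### 4.2 An auxiliary Kähler threefold

In this section $g_{i\bar j}=K_{i\bar j}$. Define

$$\mathcal L=g^{i\bar j}\partial_i\partial_{\bar j}+\frac r\Delta\partial_r^2,\qquad T=\mathrm{tr}_\omega\omega_X,\qquad p=\log r-\phi_r,\qquad Q=\frac\Delta r+|\partial\phi_r|^2_\omega .$$

Note that $p_r=\Delta/r>0$. Differentiating (3.1) once, in $r$ or in a real chart coordinate $x$, gives

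$$\mathcal Lp=-1/r,\qquad\mathcal Lp^2=2Q-2p/r,\qquad\mathcal L\,\partial_xK=0. \tag{4.3}$$

We also have $\mathcal L\phi=1+\Delta^{-1}-T$. The key inequalities are

$$\mathcal L\log\Delta\le0,\qquad\mathcal L\log Q\ge0,\qquad\mathcal L\log T\ge-C_XT, \tag{4.4}$$

where $C_X$ depends only on the curvature of $X$.

For the first, use $\partial_r^2\log\Delta=g^{i\bar j}(\phi_{rr})_{i\bar j}-|\omega_r|^2$ and $\phi_{rr}=(1-\Delta)/r$. These give

$$\mathcal L\log\Delta=-|\partial\log\Delta|^2_\omega-r\Delta^{-1}|\omega_r|^2\le 0 .$$

For the other two we make a partial Legendre transform, a device used for a related equation in [15]. Put $p=w+\bar w$, with $w$ complex, and

$$U(z,p)=K+rp-r\log r+r .$$

Then $U_p=r$, and $U$ is a potential for the Kähler metric

$$\tilde g=g_{i\bar j}dz^id\bar z^j+\frac r\Delta\big|dw+\phi_{ri}dz^i\big|^2,\qquad\det\tilde g=r=U_p. \tag{4.5}$$

Let $\tilde\Box=\tilde g^{A\bar B}\partial_A\partial_{\bar B}$. On functions of $(z,r)$ we have $\tilde\Box=\mathcal L+\Delta^{-1}\partial_r$, that is, $\mathcal L=\tilde\Box-r^{-1}\partial_p$. Moreover $Q=|dw|^2_{\tilde g}$, and $T$ is the energy density of the holomorphic projection to $X$.

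Let $W$ be the $(1,0)$ vector dual to $d\bar w$. Bochner's formula gives

$$\tilde\Box Q=|\nabla dw|^2+\mathrm{Ric}(W,\bar W),\qquad \mathrm{Ric}_{A\bar B}=-\frac{r_{A\bar B}}r+\frac{r_Ar_{\bar B}}{r^2}.$$

Since $\partial_p\tilde g_{A\bar B}=r_{A\bar B}$, we also have $\partial_pQ=-r_{A\bar B}W^A\bar W^B$. The terms in $r_{A\bar B}$ cancel in $\mathcal LQ$, so

$$\mathcal LQ\ge|\nabla dw|^2\ge|\partial Q|_{\tilde g}^2/Q .$$

This is the second inequality. The same cancellation in the Chern–Lu formula [16] for $T$ leaves only the curvature of $X$, and gives the third.

### 4.3 Local estimates

Consider a solution on $X\times[r_0/2,2r_0]$ that has $\Delta\ge1$ and decays, with its derivatives, at infinity in $X$. The following estimates adapt the methods of Yau and Tsuji [16]. Cut-offs in $r$ are harmless because $r/\Delta\le r$.

**(A)** Suppose that $\underline\phi\le\phi$ is independent of $r$ and that $\omega_X+dd^c\underline\phi\ge\delta\,\omega_X$. It may tend to $-\infty$ at isolated points. Put $N=(C_X+1)/\delta+1/r_0$. Then at $r=r_0$,

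$$T\le C(\delta)\,e^{N(\phi-\underline\phi)} .$$

To see this, let $\eta=(r-r_0/2)(2r_0-r)/r_0^2$ and consider $\log T+2\log\eta-N(\phi-\underline\phi)$. At a maximum,

$$0\ge(1+\delta/r_0)T-2N-C/(r_0\eta^2),$$

so $\eta^2T\le C$ there. If the supremum is approached at infinity, then $T\to2$ and the same bound holds.

**(B)** Let $\eta$ be a cut-off with $|\mathcal L\eta|+|\partial\eta|^2_{\tilde g}\le C/r_0$, and suppose that $|p-p_0|\le C$ on its support for a constant $p_0$. Then

$$\eta^2Q\le C/r_0 .$$

Indeed, by (4.3) and (4.4), $\mathcal L$ applied to $\log Q+2\log\eta+(p-p_0)^2$ is at least $2Q-C/(r_0\eta^2)$. Cut-offs depending only on $r$ are always available. Cut-offs of width $\sqrt{r_0}$ in $z$ are available wherever $T$ is bounded.

**(C)** Where $T$ and $rQ$ are bounded, so is $\Delta$. Since $T^{-1}\omega_X\le\omega\le\Delta T\omega_X$, the two forms are uniformly equivalent. After scaling $r_0$ to one, $\tilde g$ is bounded and the right-hand side of (4.5) is Lipschitz.

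Wang's theorem [17] gives an interior $C^{2,\alpha}$ estimate for a plurisubharmonic function with bounded Laplacian whose Monge–Ampère determinant is positive and Hölder continuous. We apply it to $U$. Schauder estimates then bound all derivatives of $\omega$, measuring $r$ in units of $r_0$ and $z$ in units of $\sqrt{r_0}$ (or the chart size, if smaller).

### 4.4 The problem on a slab

Choose a smooth convex function $\Psi$ with $\Psi(x)=0$ for $x\le-1$ and $\Psi(x)=x$ for $x\ge1$. The functions

$$\phi^{(n)}=\Psi(\phi_0+n)-n,\qquad n\ge1,$$

are smooth and non-positive, decrease to $\phi_0$, and agree with it outside shrinking neighbourhoods of $\mathcal P$. Their Kähler forms dominate $\Psi'\omega_0+(1-\Psi')\omega_X$, so they have $\Delta\ge1$.

We solve (3.1) on $X\times[\varepsilon,R]$, with $\phi=\phi_-\equiv\tau\phi^{(n)}$ at $r=\varepsilon$ and $\phi=0$ at $r=R$, by continuity in $\tau\in[0,1]$. We work in Hölder spaces of functions that decay at infinity in $X$. At $\tau=0$ the solution is $\phi=0$. The linearization $\Delta\mathcal L$ is invertible with Dirichlet conditions, as the barrier $(r-\varepsilon)(R-r)$ shows. It remains to obtain estimates independent of $\tau$. Here constants may depend on $n,\varepsilon,R$.

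*Step 1.* By (4.4), $\Delta\ge1$, so $\phi$ is concave in $r$. Comparison gives

$$\phi_-\le\phi\le\min\{0,\ \phi_-+C(r-\varepsilon)(2R-r)\}.$$

Hence $0\le\phi_r\le C$, and $p$ is bounded.

*Step 2.* We have $\mathcal L(\log T-(C_X+1)\phi)\ge T-C$, and $T$ is known on the boundary. Hence $T\le C$.

*Step 3.* Let $Q_*=\max(1,\sup Q)$, and let $d$ be small. The argument of (B) gives $Q\le C(d)$ at distance at least $d$ from the boundary, so $\nabla\phi$ is bounded by a constant $C(d)$ there.

For $r-\varepsilon\le d$ we have $|\phi-\phi_-|\le Cd$ and $|\nabla_X^2(\phi-\phi_-)|\le CQ_*$. Interpolation gives

$$|\nabla(\phi-\phi_-)|\le C\sqrt{dQ_*}.$$

Put $B=(r-\varepsilon)(C-p)$, with $C-p\ge1$. By (4.3),

$$\mathcal LB=\frac{r-\varepsilon}r-2\le-1 .$$

In a chart of fixed size centred at $z=0$, step 2 bounds both $\mathcal L\,\partial_x(\phi-\phi_-)$ and $\mathcal L|z|^2$. The maximum principle on this chart times $[\varepsilon,\varepsilon+d]$ gives

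$$|\partial_x(\phi-\phi_-)|\le C\sqrt{dQ_*}\,(|z|^2+CB)+C(d)B .$$

Differentiating in $r$ at $z=0$, $r=\varepsilon$, we find $Q\le CdQ_*+C(d)$ on $r=\varepsilon$. The same argument works at $r=R$, using $B=(R-r)(C+p)$, for which $\mathcal LB\le-2$.

Since $\mathcal L\log Q\ge0$, it follows that $Q_*\le CdQ_*+C(d)$, with $C$ independent of $d$. Taking $d$ small bounds $Q$.

*Step 4.* Estimate (C) now applies in the interior. Near the boundary, write (3.1) as

$$\mathrm{tr}\log(K_{i\bar j})=\log(1-rK_{rr}).$$

Both arguments lie in a fixed compact range. Modifying the logarithm outside this range produces a smooth, uniformly elliptic equation. For such equations, solutions with smooth Dirichlet data are $C^{2,\alpha}$ on a boundary strip of controlled width, with no concavity assumption [18, Theorems 1.2 and 1.3].

Schauder estimates give the higher derivatives, and $\phi_-\le\phi\le0$ gives uniform decay. The slab problem is therefore solvable at $\tau=1$.

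### 4.5 Removing the cut-offs

From now on, constants are independent of $n,\varepsilon,R$.

Consider a small coordinate ball around a point of $\mathcal P$, on which $\omega_X=dd^cK_X$. By (b) and (3.5), we can choose $\ell$ and then $C$ such that:

* $K_\ell(\cdot,0)-C<K_X+\phi_0-1$ on the punctured ball;
* $|z|^2-C\le K_X$ on the ball;
* $|z|^2-C\le K_X+\phi_0$ on its boundary.

For each $n$, Dini's theorem lets us take $\varepsilon$ so small that $K_\ell(\cdot,\varepsilon)-C\le K_X+\phi^{(n)}$. Comparison then gives $K_X+\phi\ge K_\ell-C$ over the ball. Elsewhere $\phi\ge\phi_0$.

Thus $-C(r_0)\le\phi\le0$ for $r\ge r_0$, and concavity bounds $\phi_r$ locally. We can now apply (A) with constant $\underline\phi$, followed by (B) and (C). As $n,R\to\infty$ and $\varepsilon\to0$, a subsequence converges smoothly on $r>0$ to a solution with

$$\omega>0,\qquad\Delta\ge1,\qquad\phi_r\ge0,\qquad\phi_0\le\phi\le0 .$$

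For the boundary values, fix $n_1$ and put $\mu_1=\Delta(\phi^{(n_1)})-1$. On $r\le1$, consider

$$\bar\phi=\phi^{(n_1)}+\mu_1\,r\log(1/r)+Cr(2-\sqrt r). \tag{4.6}$$

It satisfies

$$\Delta(\bar\phi)+r\bar\phi_{rr}\le1+C_1r\log(1/r)-\tfrac34C\sqrt r,$$

with $C_1$ independent of $C$. For large $C$ it is a strict supersolution, and it is non-negative at $r=1$. Hence $\phi\le\bar\phi$ for all $n\ge n_1$. Since $n_1$ is arbitrary, the limit solution decreases to $\phi_0$ as $r\to0$.

Let $X'$ be the complement of a neighbourhood of $\Sigma$. For large $n_1$, (4.6) and concavity give

$$0\le\phi-\phi_0\le Cr,\qquad0\le\phi_r\le C\qquad\text{on }X'. \tag{4.7}$$

Choose a smooth function $\vartheta\le0$ that vanishes on $X'$ and is strictly plurisubharmonic near $\mathcal P$. For small $\delta$, the function $\underline\phi=\phi_0+\delta\vartheta$ satisfies the hypothesis of (A). By (4.7), the exponent in (A) is bounded on $X'$ for $r_0\le1$. For $r_0\ge1$ we use constant $\underline\phi$. Estimates (B) and (C) now show that, after slightly shrinking $X'$,

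$$C^{-1}\omega_X\le\omega\le C\omega_X\qquad\text{on }X'\times(0,\infty), \tag{4.8}$$

with the scaled derivative bounds of (C).

### 4.6 Regularity on the moduli space

Regard $f=(\phi-\phi_0)/r$ as a function on $X'\times\mathbb R^4$. It is bounded by (4.7). By (3.1) and (4.2), for $r>0$,

$$M^{i\bar j}f_{i\bar j}+\nabla_4^2f=0,\qquad M^{i\bar j}=g_0^{i\bar j}+\tfrac r2\,\mathrm{cof}(f)^{i\bar j}, \tag{4.9}$$

where $g_0$ is the metric of $\omega_0$ and $\mathrm{cof}(f)$ is the cofactor matrix of $f_{i\bar j}$. This equation is uniformly elliptic by (4.8).

The function $1/r$ solves the same linear equation and diverges at $r=0$. We may therefore apply the weak Harnack inequality [19] across $r=0$ to $f-\inf f+\delta/r$ and $\sup f-f+\delta/r$. Letting $\delta\to0$ gives the Krylov–Safonov estimate, so $f$ extends as a $C^\alpha$ function.

Schauder estimates at scale $\sqrt r$ give $|D^kf|\le Cr^{(\alpha-k)/2}$ for $k=2,3$. Hence $M$ also extends as a $C^\alpha$ function.

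On a small ball, solve the linear Dirichlet problem (4.9) with the boundary values of $f$. The solution is $C^{2,\alpha}$ in the interior. It differs from $f$ by at most $\delta/r$ for every $\delta>0$, so it equals $f$. Elliptic regularity for the non-linear equation (4.9) now makes $f$ smooth. Being radial on $\mathbb R^4$, it is a smooth function of $r\ge0$.

### 4.7 The ultra-violet limit

Put $S=\varrho+b+r$, with $b$ constant, and $\underline\phi=-\delta b^2/S$. For large $b$,

$$(\nabla_X^2+r\partial_r^2)\underline\phi=\frac{2\delta b^2(\varrho+b-|\partial\varrho|^2)}{S^3}\ge\frac{\delta b^3}{S^3}.$$

The quadratic term in $\Delta$ is at most $C\delta^2b^4/S^4$ in magnitude, and $|dd^c\underline\phi|\le C\delta$. So $\underline\phi$ is a subsolution for a small fixed $\delta$ and all large $b$. For large $b$ it lies below the slab solutions at $r=1$ and $r=R$. Together with $\phi\ge\phi_0$, this gives

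$$-C/(\varrho+r)\le\phi\le0\qquad\text{for large }\varrho+r. \tag{4.10}$$

Equation (3.1) and the bounds (4.7) and (4.8) are invariant under $\phi\to\sigma^{-2}\phi(\sigma z,\sigma^2r)$. The estimates of section 4.6 therefore hold uniformly as $\sigma\to\infty$, on compact subsets of $\{z\neq0\}$. By (4.10), the rescaled $M$ converges smoothly to the flat inverse metric.

The function $\sigma^4f(\sigma z,\sigma^2r)$ is a non-negative solution of the rescaled equation (4.9), and is at most $C/(r|z|^2)$. Harnack's inequality bounds it by $C|z|^{-4}$ for $r\le|z|^2$, and Schauder estimates give smooth subsequential limits.

Let $\phi_\infty$ be a resulting limit of the left-hand side of (4.1). Then

$$\frac1r\Big(\phi_\infty+\frac q{|z|^2+r}\Big)$$

is harmonic on $\mathbb R^8\setminus\{z=0\}$ and is $O((|z|^2+r)^{-2})$. It is locally bounded away from the origin, and at the origin it is less singular than the Green function. Its singularities are thus removable, and since it decays it vanishes. This proves (4.1).

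Finally we show that $h>0$. By (4.10), $\phi$ is not linear in $r$, so $\Delta\not\equiv1$. The function $\tilde h=r^{-1}\log\Delta\ge0$ is smooth wherever $\phi$ is, and (4.4) gives

$$g^{i\bar j}\tilde h_{i\bar j}+\Delta^{-1}\nabla_4^2\tilde h\le0 .$$

The strong maximum principle gives $\tilde h>0$, including at $r=0$. Hence $h>0$, and the proof of result II is complete.

From (4.1), $Z\sim2q/(|z|^2+r)^3$ and $ds_8^2$ becomes flat. The flow therefore starts from $AdS_4\times S^7/\Gamma$, with AdS radius given by $L^6=2q$. The leading term of $\phi$ is the same as in (3.4), so the fermion mass deformation is that of [1].

## 5. Brane distributions and ALE moduli spaces

### 5.1 Smooth distributions

Let $X$ be a smooth ALE space or $\mathbb C^2/\Gamma$. Let $\mu\ge0$ be any non-zero smooth function with compact support. The Calabi theorem for ALE spaces ([14], and [20, Theorem 2.1(i)]) gives a unique decaying solution of

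$$(\omega_X+dd^c\phi_0)^2=(1+\mu)\,\omega_X^2,$$

and it has the expansion (c). Integrating this equation gives

$$q=\frac{|\Gamma|}{16\pi^2}\int_X\mu\,\nu>0 .$$

Section 4 then provides a unique flow of the form (3.2) with this datum.

Since $\phi$ decreases to $\phi_0$, continuity of the Monge–Ampère operator [21] gives $rh\to\mu$ weakly as $r\to0$. The flow thus has the prescribed brane density. Its probe moduli space is $X\setminus\operatorname{supp}\mu$, with the hyper-Kähler metric of $\omega_0$. No symmetry or smallness of $\mu$ is needed.

### 5.2 An arbitrary ALE moduli space

Let $Y$ be a non-flat hyper-Kähler ALE manifold with group $\Gamma\subset SU(2)$. By [13], it is determined by its periods $\zeta\in\mathfrak h\otimes\mathbb R^3$, where $\mathfrak h$ is the Cartan algebra of the associated ADE type.

Choose any root, and rotate the complex structures so that its period lies along the first axis. Write $\zeta=(\zeta_R,\zeta_C)$. The roots annihilated by $\zeta_C$ form a non-empty root system. Its simple roots are represented by holomorphic spheres $E_j\subset Y$, whose union we call $E$.

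Let $X$ be Kronheimer's orbifold with the same $\zeta_C$, and with $\zeta_R$ replaced by its component orthogonal to these roots. There is a holomorphic map $\pi:Y\to X$ that preserves $\Omega$ and contracts $E$ to the set $\mathcal P$ of orbifold points. The classes of $\omega_Y$ and $\pi^*\omega_X$ differ by a combination of the $[E_j]$.

The two forms also differ by $O(\varrho^{-2})$ at infinity. This is because, at fixed complex structure, the $\zeta_R$-derivative of the Kähler form is a combination of the curvatures of the tautological line bundles, which have this decay [22].

We now construct $\phi_0$. Let $s_j$ be defining sections of the $E_j$, with smooth Hermitian norms. Near $E$, and away from $E$ itself,

$$\omega_Y=dd^c\Big(\sum_jc_j\log|s_j|^2+\text{smooth}\Big). \tag{5.1}$$

Here the $c_j$ are fixed by the areas of the spheres, and we have used the $dd^c$-lemma near the exceptional set of a rational singularity. All the $c_j$ are positive, because the inverse of a connected Cartan matrix has positive entries. The local coordinate functions of $X$ vanish on $E$, so each $|s_j|$ is bounded below by a power of the distance to $\mathcal P$. The potential in (5.1) therefore satisfies (b).

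Cut off this potential minus $K_X$, and subtract its $dd^c$ from $\omega_Y-\omega_X$. What remains is a smooth, exact $(1,1)$-form $\alpha=O(\varrho^{-2})$ on $X$. Solve $\nabla_X^2\varphi=\mathrm{tr}\,\alpha$ with $\varphi=O(\varrho^{-1/2})$ [14]. Then $\alpha-dd^c\varphi$ is exact, anti-self-dual and $O(\varrho^{-3/2})$, so it vanishes by Stokes' theorem. Hence

$$\omega_Y=\omega_X+dd^c\phi_0\qquad\text{on }Y\setminus E=X\setminus\mathcal P .$$

Since $\omega_Y^2=\omega_X^2$, condition (a) holds with $\mu=0$. The same equation gives $\nabla_X^2\phi_0=O(\varrho^{-3})$ at infinity, and the linear theory of [14] then yields the expansion (c). The coefficient $q$ is proportional to the total mass of $\nabla_X^2\phi_0$. It is positive because $\phi_0$ is subharmonic and non-constant.

Section 4 now gives a flow with eight supersymmetries from $AdS_4\times S^7/\Gamma$. Its only singularities are the orbifold locus of $X$ and the sources at $\mathcal P\times\{0\}$. By section 3.2, its probe moduli space is $Y\setminus E$ with exactly the metric of $Y$. The probe thus sees the branes on the spheres $E$, and the completion of its moduli space is $Y$. This is result III.

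If $\zeta_C=0$, then $X=\mathbb C^2/\Gamma$ and every exceptional sphere belongs to $E$. For $\Gamma=\mathbb Z_2$, the datum is that of the Eguchi–Hanson flow of [1].

## 6. Conclusions

The flows of [1] and [3] are the symmetric members of a class governed by the single equation (3.1). This equation also describes how the hyper-Kähler structure extends into the eight-manifold. The holomorphic two-form $\Omega$ is independent of $r$. The remaining Kähler form evolves, and its failure to have the Calabi–Yau volume form determines the warp factor and the rotation of the supersymmetry projector.

For the Coulomb branch, the harmonic rule is replaced by two well-posed problems. The Calabi theorem determines the probe metric from the brane density, and (3.1) determines the bulk from the probe metric. Point sources at orbifold points produce every ALE space.

Several questions remain. We have not shown that (2.3) exhausts the solutions with these supersymmetries, and we have proved uniqueness only in the absence of point sources. We have also not determined the detailed geometry at the sources, where supergravity breaks down. It would be interesting to understand which brane configurations resolve them when $E$ has several components.
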